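# Zielonka's Theorem Has No Polynomial Construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zielonka's theorem turns a finite automaton in which independent actions commute into a deterministic network of finite-state processes. The known general constructions are exponential in the number of processes. This cost was known to be necessary for locally rejecting networks, and the question remained open for arbitrary ones. We answer it by treating runs as cobordisms glued along labelled borders, in the language of template game semantics. We exhibit specifications with $n$ processes and at most $n^2$ states for which every deterministic network needs $2^{\Omega(n/\log n)}$ local states. We also show that, for a fixed number of processes, the degree of the polynomial in Zielonka's theorem must be $\Omega(n)$.

## 1 Introduction

Consider $n$ finite-state processes which communicate by performing actions together. An action reads and updates the states of its participants and leaves the other processes unchanged. At the end of the execution, an observer inspects all $n$ states and accepts or rejects. Such a network is called an *asynchronous automaton*.

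Its intended behaviour is most easily given by an ordinary deterministic automaton, the *specification*, in which actions with disjoint sets of participants commute. Zielonka [11] proved in 1987 that every specification is implemented by a deterministic asynchronous automaton. We ask how many states the processes need.

***The cost of distribution.*** For a specification with $M$ states, Genest, Gimbert, Muscholl and Walukiewicz [4] construct an implementation with $2^{O(n^4)}M^{O(n^2)}$ local states. They also prove a lower bound of $2^{\Omega(n)}$, with $M=O(n^2)$, for *locally rejecting* automata. In these automata, a process must enter a rejecting state as soon as its causal past cannot be extended to an accepted word.

Their result leaves open whether unrestricted deterministic automata can always be of polynomial size. The difficulty is that such automata may postpone their decisions. Each process can keep a small piece of evidence and leave the final observer to put the pieces together. We know of no earlier superpolynomial lower bound which allows for this.

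***Runs as cobordisms.*** Our terminology comes from the semantics of concurrent separation logic by Melliès and Stefanesco [9]. They describe a program as a *cobordism* between an input border and an output border, labelled in a *template* of machine states. Sequential composition glues borders carrying the same labels, and the parallel product treats the rest of the system as a frame.

We take as template the unknown automaton whose size is to be bounded. If the template is small, many executions have the same label on some part of their output border. Any continuation confined to that part can be glued to all of them, and cannot tell them apart.

***Local knowledge by gluing a tester.*** The final observer sees the whole border, so agreement on a part of it is not yet a contradiction. We therefore give the specification a register, and allow one process, the *tester*, to permute the values of the register by private actions. A tester which hesitates between $\ell$ values must record what it does to each of them, since no other process sees these actions. It then needs $\ell!$ states, whatever the observer does.

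***Large hesitations from small ones.*** It remains to make the tester hesitate. An argument about bounded time-stamps, adapted from Israeli and Li [6], shows that a group of $O(\log N)$ processes with $N$ states each can be made to lose track of one bit. The bit survives within the group, but does not reach the process through which the execution leaves it. Gluing $t$ disjoint groups in series hides $t$ bits, and the tester pays for all their values:

$$\boxed{\ t\ \text{hidden bits}\ +\ \text{one tester}\ \Longrightarrow\ (2^t)!\ \text{local states}\ }$$

Balancing the size of the groups against their number gives the main result.

**Theorem 1.1.** *For every sufficiently large $n$, there is a specification with $n$ processes, at most $n^2$ letters and at most $n^2$ states, such that every deterministic asynchronous automaton recognizing its language has a process with at least*
$$2^{\,n/(9\log_2 n)}$$
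*local states. Every letter involves at most two processes.*

In particular, no polynomial or quasi-polynomial construction exists. The exponent is smaller by a factor $\log n$ than in the locally rejecting case, and we do not know whether this loss is necessary.

***The degree of the polynomial.*** For fixed $n$, the construction of [4] is polynomial in $M$, with a degree that depends on $n$. We show that this dependence is unavoidable. Here we glue the causal pasts of two processes along their intersection, and count what the two borders must remember about it.

**Theorem 1.2.** *For every even $n\ge4$, there is a distributed alphabet with $n$ processes and the following property. For every sufficiently large $m$, some specification over this alphabet has at most $2^n m$ states, while every deterministic asynchronous automaton recognizing its language has a process with at least $m^{n/4-1}$ local states. Every letter involves at most two processes.*

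Thus any upper bound of the form $f(n)\,M^{e(n)}$ has $e(n)\ge n/4-1$ for even $n$, however fast $f$ grows.

***Synopsis.*** We describe the runs of an asynchronous automaton as cobordisms in §2, and introduce testers in §3. The two families of specifications are constructed in §4, and the two theorems are proved in §5. Earlier work is discussed in §6 and the remaining gaps in §7.

## 2 The template of an asynchronous automaton

We fix the definitions, and then state the gluing properties used in the rest of the paper.

### 2.1 Specifications

A **distributed alphabet** over a finite set $P$ of processes is a finite set $\Sigma$ of letters, each with a nonempty **domain** $\mathrm{dom}(a)\subseteq P$. Two letters are **independent** when their domains are disjoint. We write $u\sim v$ when $v$ is obtained from $u$ by repeatedly exchanging adjacent independent letters.

A **specification** $\mathcal D$ is a complete deterministic finite automaton over $\Sigma$ such that, from every state, the words $ab$ and $ba$ lead to the same state whenever $a$ and $b$ are independent.

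Our specifications have a rejecting sink, which receives every transition that we do not list. A letter is **enabled** in a state when it does not lead to the sink.

### 2.2 Asynchronous automata

A **deterministic asynchronous automaton** $\mathcal A$ has a finite set $S_p$ of local states for each process $p$. Writing $S_Q=\prod_{p\in Q}S_p$ for $Q\subseteq P$, it also has:

- an initial state $s^0\in S_P$;
- a function $\delta_a:S_{\mathrm{dom}(a)}\to S_{\mathrm{dom}(a)}$ for each letter $a$;
- an arbitrary set $F\subseteq S_P$ of accepting states.

A letter $a$ acts on $S_P$ by applying $\delta_a$ to the coordinates in its domain. A word $u$ is accepted when $s^0\cdot u\in F$. The **size** of $\mathcal A$ is $\max_p|S_p|$, and $\mathcal A$ **implements** $\mathcal D$ when they accept the same words.

Partial transition functions can be made total by adding one dead state to each process. Allowing them would therefore change our bounds by at most one.

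### 2.3 Cobordisms and their borders

For $Q\subseteq P$, let $\Sigma_Q$ be the set of letters whose domain is contained in $Q$. The **template** $\mathcal A[Q]$ is the graph with vertex set $S_Q$ and an edge $s\to s\cdot a$ for every $s\in S_Q$ and $a\in\Sigma_Q$.

A **cobordism on $Q$** is a finite path labelled in this template, with its two ends as input and output borders. It is determined by its input label $s$ and its word $w\in\Sigma_Q^*$, and its output label is $s\cdot w$. Two cobordisms are glued by identifying an output with an input of the same label.

For a word $u\in\Sigma^*$, its **border on $Q$** is the restriction $\langle u\rangle_Q$ of $s^0\cdot u$ to $Q$.

**Lemma 2.1 (Gluing).** *Let $u,v\in\Sigma^*$ and $w\in\Sigma_Q^*$.*

1. *We have $\langle uw\rangle_Q=\langle u\rangle_Q\cdot w$. In particular, $\langle u\rangle_Q=\langle v\rangle_Q$ implies $\langle uw\rangle_Q=\langle vw\rangle_Q$.*
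2. *We have $\langle uw\rangle_p=\langle u\rangle_p$ for every $p\notin Q$.*
3. *If $u\sim v$, then $\langle u\rangle_P=\langle v\rangle_P$.*

*Proof.* A letter of $\Sigma_Q$ reads and writes only coordinates in $Q$, which gives (1) and (2) by induction on $w$. Independent letters read and write disjoint sets of coordinates, which gives (3). ∎

## 3 Testers

Lemma 2.1 compares executions on a part of their border, whereas acceptance depends on the whole border. Testers connect the two.

Let $R$ be a finite set with a distinguished element $0$. Fix two permutations $\sigma,\tau$ generating the symmetric group of $R$, for instance a cycle through all elements and a transposition of two consecutive ones. Since the group is finite, every permutation is induced by a word in $\sigma$ and $\tau$.

**Definition 3.1.** A process $z$ is a **tester** in a specification $\mathcal D$ when:

- $\mathcal D$ has distinct states $(z,r)$, one for each $r\in R$;
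- two letters with domain $\{z\}$ send $(z,r)$ to $(z,\sigma(r))$ and $(z,\tau(r))$ respectively;
- the state $(z,r)$ is accepting exactly when $r=0$.

Given an implementation $\mathcal A$ of $\mathcal D$, the **list** of a local state $s\in S_z$ is
$$\Lambda_z(s)=\{\,r\in R\mid \text{some word } u \text{ leads } \mathcal D \text{ to } (z,r) \text{ and has } \langle u\rangle_z=s\,\}.$$

**Lemma 3.2 (Tester).** *For every $s\in S_z$, we have $|S_z|\ge|\Lambda_z(s)|!$.*

*Proof.* Extend each permutation $\pi$ of $\Lambda_z(s)$ by the identity to a permutation of $R$, and choose a word $w_\pi$ in the two test letters which induces it. We claim that the local states $s\cdot w_\pi$ are pairwise distinct.

Suppose that $s\cdot w_\pi=s\cdot w_{\pi'}$, where $\pi(r)\ne\pi'(r)$ for some $r\in\Lambda_z(s)$. Choose a word $u$ witnessing that $r\in\Lambda_z(s)$. By Lemma 2.1(1), the words $uw_\pi$ and $uw_{\pi'}$ have the same border on $z$. By Lemma 2.1(2), they have the same border on every other process. They therefore lead $\mathcal A$ to the same global state.

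Now choose a word $w$ in the test letters whose permutation sends $\pi(r)$ to $0$. The specification accepts $uw_\pi w$ and rejects $uw_{\pi'}w$, whereas $\mathcal A$ treats these two words alike. This is a contradiction. ∎

## 4 Two families of specifications

Both specifications consist of a finite control and a register, and both end with a tester. The first is purely sequential. The second allows many actions to run in parallel.

### 4.1 The relay

Fix $t\ge2$ and put $g=2^t$. The **relay** $\mathcal R_t$ has processes $h_1,\dots,h_{t+1}$, called **hubs**. For each **stage** $i\le t$, it also has two sets $P_i^0$ and $P_i^1$ of $g$ processes each, called **posts**. The total number of processes is
$$n_t=t(2g+1)+1.$$

There are four kinds of letters:

- a **visit** $v_p$ with domain $\{h_i,p\}$, for each post $p$ of stage $i$;
- a **merge** $\mu_{pq}$ with domain $\{p,q\}$, for each $p\in P_i^0$ and $q\in P_i^1$;
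- an **exit** $e_q$ with domain $\{q,h_{i+1}\}$, for each $q\in P_i^1$;
- two **tests** $\sigma,\tau$ with domain $\{h_{t+1}\}$.

The register ranges over $R=\{0,1\}^t$, with the zero vector as distinguished element. The control states are $\mathrm{ready}(i)$ for $1\le i\le t+1$, $\mathrm{seen}(p)$ for every post $p$, and $\mathrm{merged}(q)$ for every $q\in\bigcup_iP_i^1$. The transitions are as follows.

| Control | Letter | New control | Register |
|---|---|---|---|
| $\mathrm{ready}(i)$, or $\mathrm{seen}(p')$ with $p'$ of stage $i$ | $v_p$ with $p\in P_i^b$ | $\mathrm{seen}(p)$ | bit $i$ becomes $b$ |
| $\mathrm{seen}(p)$ or $\mathrm{seen}(q)$ | $\mu_{pq}$ | $\mathrm{merged}(q)$ | unchanged |
| $\mathrm{merged}(q)$ with $q\in P_i^1$ | $e_q$ | $\mathrm{ready}(i+1)$ | unchanged |
| $\mathrm{ready}(t+1)$ | $\sigma$ or $\tau$ | $\mathrm{ready}(t+1)$ | permuted by $\sigma$ or $\tau$ |

The initial state is $(\mathrm{ready}(1),0)$ and the only accepting state is $(\mathrm{ready}(t+1),0)$. Thus $h_{t+1}$ is a tester.

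In each stage, the hub visits its posts in any order, and the register records the side of the last post visited. Two posts then meet, one from each side. One of them was visited last, but the letter $\mu_{pq}$ does not say which.

**Proposition 4.1.** *The relay $\mathcal R_t$ is a specification with at most $n_t^2$ states and at most $n_t^2$ letters.*

*Proof.* Two letters enabled in succession always share a process:

- a visit $v_p$ is followed by a visit from the same hub or by a merge involving $p$;
- a merge $\mu_{pq}$ is followed by $e_q$;
- an exit to $h_{i+1}$ is followed by a letter involving $h_{i+1}$;
- a test is followed by a test.

Two independent letters therefore lead to the sink in either order.

There are $t(3g+1)+1\le\frac32n_t$ control states and $g\le n_t/4$ register values. With the sink, this makes at most $n_t^2$ states. There are $t(g^2+3g)+2\le n_t^2$ letters. ∎

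### 4.2 The grid

Fix $k\ge2$ and $m\ge2$. The **grid** $\mathcal G_{k,m}$ has $2k$ processes, $\mathrm{row}_1,\dots,\mathrm{row}_k$ and $\mathrm{col}_1,\dots,\mathrm{col}_k$. For each **cell** $(i,j)\in\{1,\dots,k\}^2$ there are three letters with domain $\{\mathrm{row}_i,\mathrm{col}_j\}$: the two **cell letters** $b_{ij}$ and $a_{ij}$, and the **merge** $\mu_{ij}$. For each $i$ there are two **tests** $\sigma_i,\tau_i$ with domain $\{\mathrm{row}_i\}$. This alphabet does not depend on $m$.

Order the cells componentwise. A **diagram** is a downward closed set of cells. For $1\le p,q\le k$, the **hook** is the diagram
$$H_{pq}=\{(i,j)\mid i\le p\ \text{ or }\ j\le q\}.$$
Its maximal cells are among $(p,k)$ and $(k,q)$.

The register ranges over $R=\mathbb Z/m\mathbb Z$. Apart from the sink, the states are the pairs $(D,r)$ with $D$ a diagram, and the pairs $(\mathrm{row}_p,r)$.

| State | Letter | Condition | New state |
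|---|---|---|---|
| $(D,r)$ | $b_{ij}$ | $(i,j)\notin D$ and $D\cup\{(i,j)\}$ is a diagram | $(D\cup\{(i,j)\},r)$ |
| $(D,r)$ | $a_{ij}$ | $(i,j)$ is a maximal cell of $D$ | $(D,r+1)$ |
| $(D,r)$ | $\mu_{pq}$ | $D=H_{pq}$ | $(\mathrm{row}_p,r)$ |
| $(\mathrm{row}_p,r)$ | $\sigma_p$ or $\tau_p$ | none | $(\mathrm{row}_p,\sigma(r))$ or $(\mathrm{row}_p,\tau(r))$ |

The initial state is $(\emptyset,0)$ and the accepting states are the $(\mathrm{row}_p,0)$. Every row process is a tester.

**Proposition 4.2.** *The grid $\mathcal G_{k,m}$ is a specification with at most $4^km$ states.*

*Proof.* There are $\binom{2k}{k}$ diagrams, so the number of states is $\big(\binom{2k}{k}+k\big)m+1\le4^km$.

Consider first two independent cell letters. Their cells lie in different rows and different columns. Whether a cell letter is enabled at $(D,r)$ depends only on the part of $D$ in its own row and column, and the other letter leaves this part unchanged. Their effects commute, so both orders give the same state. From a state not of the form $(D,r)$, both orders give the sink.

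Next, suppose that two letters are enabled in succession and are not both cell letters. We show that they share a process.

- If the first is a merge or a test, it involves some $\mathrm{row}_p$ and leads to a state $(\mathrm{row}_p,r)$. The second is then a test of $\mathrm{row}_p$.
- If the first is a cell letter at $(i,j)$, then $(i,j)$ is maximal in the resulting diagram. The second must be a merge $\mu_{pq}$, so this diagram is $H_{pq}$. Hence $i=p$ or $j=q$.

Every remaining pair of independent letters therefore leads to the sink in either order. ∎

## 5 The lower bounds

We first study the borders produced by one stage of the relay, and glue the stages to prove Theorem 1.1. We then turn to the grid.

### 5.1 Collisions in one stage

Let $\mathcal A$ be an implementation of $\mathcal R_t$ of size $N$. Fix a stage $i$ and a local state $s$ of $h_i$. We consider the cobordisms on
$$Q_i=\{h_i\}\cup P_i^0\cup P_i^1$$
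which consist of visits only, and whose input gives the state $s$ to the hub and their initial states to the posts. For a word $w$ of visits, let $w[p]$ be the state of the post $p$ on the output border.

A **collision** consists of posts $p\in P_i^0$ and $q\in P_i^1$, a word of visits $w_0$ ending with $v_p$, and a word of visits $w_1$ ending with $v_q$, such that
$$w_0[p]=w_1[p]\qquad\text{and}\qquad w_0[q]=w_1[q].$$

**Lemma 5.1 (Collision).** *If $(gN)^2<2^{g-1}$, then there is a collision for every stage $i$ and every state $s$ of $h_i$.*

*Proof.* Suppose that there is no collision for $i$ and $s$. The **stamp** of a word of visits $w$ ending with $v_p$ is the pair $(p,w[p])$. Its **side** is the bit $b$ such that $p\in P_i^b$.

A **position** is a pair $(w,A)$, where $w$ is a word of visits and $A$ is a set of posts of stage $i$. Let $V_b(w,A)$ be the set of stamps of side $b$ of the words $ww'$, where $w'$ ranges over the nonempty words of visits to posts in $A$. This set has at most $gN$ elements, and it is nonempty whenever $A$ meets $P_i^b$. The **weight** of the position is
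$$|V_0(w,A)|\cdot|V_1(w,A)|.$$

We claim that if $A$ meets both sides, then some position $(\tilde w,A\setminus\{p\})$ with $p\in A$ has at most half the weight of $(w,A)$.

Write $V_b$ for $V_b(w,A)$. For each $x\in V_b$, let $p_x$ be the post of $x$, and choose a nonempty word $w_x$ of visits to $A$ such that $ww_x$ has stamp $x$. Every word available at the position $(ww_x,A\setminus\{p_x\})$ was already available at $(w,A)$. Hence
$$V_b(ww_x,A\setminus\{p_x\})\subseteq V_b,\qquad D(x):=V_{1-b}(ww_x,A\setminus\{p_x\})\subseteq V_{1-b}.$$

No pair $(x,y)\in V_0\times V_1$ satisfies both $y\in D(x)$ and $x\in D(y)$. Indeed, if $y\in D(x)$, then some extension of $ww_x$ has stamp $y$ and does not visit $p_x$ again. This word ends with a visit to $p_y$, and leaves $p_x$ and $p_y$ in the states specified by $x$ and $y$. If also $x\in D(y)$, then symmetrically some word ends with a visit to $p_x$ and leaves the two posts in those same states. The two words would form a collision.

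It follows that
$$\sum_{x\in V_0}|D(x)|+\sum_{y\in V_1}|D(y)|\ \le\ |V_0|\,|V_1|.$$
One of the two sums is at most $\frac12|V_0||V_1|$. So for some $b$ and some $x\in V_b$, we have $|D(x)|\le\frac12|V_{1-b}|$. The position $(ww_x,A\setminus\{p_x\})$ proves the claim.

Start from the empty word and the set of all $2g$ posts, a position of weight at most $(gN)^2$. Apply the claim $g-1$ times. Each side keeps at least one post throughout, so the final weight is at least $1$. Therefore $(gN)^2\ge2^{g-1}$, contrary to the hypothesis. ∎

### 5.2 Proof of Theorem 1.1

The two words of a collision may leave the hub and the other posts in different states. This does no harm, because these processes take no part in the later stages.

**Proposition 5.2.** *Every implementation of $\mathcal R_t$ has size at least $2^{(g-1)/2}/g$.*

*Proof.* Suppose that an implementation has size $N$ with $(gN)^2<2^{g-1}$. For $i=1,\dots,t+1$, we construct a state $s_i\in S_{h_i}$ and words $u_\beta$, indexed by $\beta\in\{0,1\}^{i-1}$, such that:

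1. $u_\beta$ leads the specification to $(\mathrm{ready}(i),\beta0\cdots0)$;
2. $\langle u_\beta\rangle_{h_i}=s_i$;
3. $u_\beta$ involves no post of a stage $j\ge i$ and no hub $h_j$ with $j>i$.

For $i=1$, take the empty word and the initial state of $h_1$.

Suppose the construction done for some $i\le t$. Lemma 5.1, applied to $i$ and $s_i$, gives a collision $(p,q,w_0,w_1)$. For $\beta\in\{0,1\}^{i-1}$ and $b\in\{0,1\}$, put
$$u_{\beta b}=u_\beta\;w_b\;\mu_{pq}\;e_q.$$
The last letter of $w_b$ sets bit $i$ to $b$ and enables $\mu_{pq}$. This proves (1) for $i+1$, and (3) is immediate.

To prove (2), note that by (2) and (3) for $i$, all the words $u_\beta$ have the same border on $Q_i$, namely the input label used in §5.1. By Lemma 2.1(1), the border of $u_\beta w_b$ on $\{p,q\}$ is thus $(w_b[p],w_b[q])$. This does not depend on $\beta$, and by the definition of a collision it does not depend on $b$. The hub $h_{i+1}$ is still in its initial state.

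All the words $u_\beta w_b$ therefore have the same border on $\{p,q,h_{i+1}\}$. Gluing $\mu_{pq}e_q$ to this border leaves $h_{i+1}$ in one and the same state $s_{i+1}$, as required.

For $i=t+1$, properties (1) and (2) say that the list of $s_{t+1}$ contains all $g$ values of the register. Lemma 3.2 gives $N\ge g!\ge2^{g-1}$, which contradicts $(gN)^2<2^{g-1}$. ∎

*Proof of Theorem 1.1.* Let $t$ be the largest integer with $n_t\le n$. Add to $\mathcal R_t$ a further $n-n_t$ processes which take part in no letter. Their states never change, so they do not affect the lower bound. By Proposition 4.1, there are at most $n^2$ states and at most $n^2$ letters.

Since $2^{t+1}\le n$, we have $t+1\le\log_2n$. The maximality of $t$ gives
$$n<(t+1)(4g+1)+1\le(4g+1)\log_2n+1.$$
Hence $g\ge n/(4\log_2n)-1$. By Proposition 5.2, the size $N$ of any implementation satisfies
$$\log_2N\ \ge\ \frac{g-1}{2}-\log_2g\ \ge\ \frac{n}{8\log_2n}-1-\log_2n.$$
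For large $n$, the right-hand side is at least $n/(9\log_2n)$. ∎

**Remark 5.3.** Determinism is essential here. A nondeterministic asynchronous automaton can pass around a single token carrying the state of $\mathcal R_t$, held initially by $h_1$. Each letter requires the token, updates it, and hands it to a participant chosen nondeterministically. Consecutive letters of an accepted word share a process, so a suitable choice always exists. This uses at most $n_t^2+1$ local states.

### 5.3 The borders of a hook

Let $\mathcal A$ be an implementation of $\mathcal G_{k,m}$ of size $N$. An **array** $c$ assigns a number $c_{ij}\in\{0,\dots,m-1\}$ to each cell, with $c_{ij}=0$ in the first row and the first column. There are $m^{(k-1)^2}$ arrays.

For a diagram $D$, let $w_c(D)$ be the concatenation of the blocks $b_{ij}\,a_{ij}^{\,c_{ij}}$, for $(i,j)\in D$, taken row by row and from left to right. This word leads the specification to the state $\big(D,\sum_{(i,j)\in D}c_{ij}\big)$, the sum being taken modulo $m$.

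Incomparable cells lie in different rows and different columns, so their blocks commute. Listing the blocks in any order compatible with the order on cells therefore gives a word equivalent to $w_c(D)$.

Let $X_p$ be the diagram formed by the first $p$ rows, and $Y_q$ the diagram formed by the first $q$ columns. The hook $H_{pq}$ is obtained by gluing $X_p$ and $Y_q$ along their intersection. Put
$$x_p(c)=\langle w_c(X_p)\rangle_{\mathrm{row}_p},\qquad y_q(c)=\langle w_c(Y_q)\rangle_{\mathrm{col}_q}.$$

**Lemma 5.4.** *The border of $w_c(H_{pq})$ on $\{\mathrm{row}_p,\mathrm{col}_q\}$ is $(x_p(c),y_q(c))$.*

*Proof.* We may list the cells of $X_p$ first. The remaining cells of the hook lie in rows $i>p$, so their blocks do not involve $\mathrm{row}_p$. By Lemma 2.1(2) and (3), this process ends in the state $x_p(c)$. Listing the cells of $Y_q$ first gives the statement for $\mathrm{col}_q$. ∎

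### 5.4 Proof of Theorem 1.2

By Lemma 5.4, the same $2k$ local states serve for all $k^2$ hooks. We count the information they must carry.

**Proposition 5.5.** *The size $N$ of every implementation of $\mathcal G_{k,m}$ satisfies*
$$N^{2k}\,(1+\log_2N)^{k^2}\ \ge\ m^{(k-1)^2}.$$

*Proof.* Since $\ell!\ge2^{\ell-1}$, Lemma 3.2 shows that every list has at most $1+\log_2N$ elements. Put
$$r_{pq}(c)=\sum_{(i,j)\in H_{pq}}c_{ij}\pmod m.$$

The word $w_c(H_{pq})\,\mu_{pq}$ leads the specification to $(\mathrm{row}_p,r_{pq}(c))$. By Lemma 5.4, it leaves $\mathrm{row}_p$ in a local state determined by $p$, $q$, $x_p(c)$ and $y_q(c)$. The value $r_{pq}(c)$ belongs to the list of that state.

There are at most $N^{2k}$ possibilities for the tuple
$$(x_1(c),\dots,x_k(c),y_1(c),\dots,y_k(c)).$$
Once this tuple is fixed, there are at most $(1+\log_2N)^{k^2}$ possibilities for the matrix $(r_{pq}(c))_{p,q}$.

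Finally, this matrix determines $c$. Indeed, $r_{kk}(c)-r_{pq}(c)$ is the sum of the $c_{ij}$ with $i>p$ and $j>q$. By inclusion and exclusion, for $2\le i,j\le k$,
$$c_{ij}\equiv r_{i,j-1}(c)+r_{i-1,j}(c)-r_{i-1,j-1}(c)-r_{ij}(c)\pmod m.$$
Comparing with the number of arrays gives the inequality. ∎

*Proof of Theorem 1.2.* Let $n=2k$. By Proposition 4.2, the grid has at most $2^nm$ states. Suppose that it has an implementation of size $N<m^{k/2-1}$. Proposition 5.5 gives
$$m^{k^2-2k+1}\ \le\ m^{k^2-2k}\,(1+k\log_2m)^{k^2}.$$
Thus $m\le(1+k\log_2m)^{k^2}$. For fixed $k$, this fails when $m$ is sufficiently large. ∎

## 6 Related works

Zielonka's construction [11] was revisited by Cori, Métivier and Zielonka [3], by Mukund and Sohoni through their gossip automaton [10], and by Genest and Muscholl [5]. The closest work to ours is [4], whose bounds were recalled in the introduction. Its lower bound uses a language of words in which consecutive letters share a process, and the relay borrows this device. For acyclic communication structures, Krishna and Muscholl [8] give a quadratic construction, so cycles are needed in our examples. The lower bound of Klarlund, Mukund and Sohoni [7] concerns a different problem, determinization, where the input is already an asynchronous automaton.

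The halving argument in Lemma 5.1 is a two-sided version of the one used by Israeli and Li [6] to show that bounded sequential time-stamp systems need exponentially many labels. It applies to pairs of local states, and by itself gives no bound on an automaton with global acceptance. Our contribution is to combine it with the tester, which bounds how much may be left to the final observer, and with the gluing of disjoint stages, which exceeds that bound.

The count in Proposition 5.5 is close in spirit to the lower bounds of Charron-Bost [2] for vector clocks and of Burckhardt, Gotsman, Yang and Zawirski [1] for replicated counters. In those settings, local knowledge is part of the requirement. Here it has to be forced by the language.

The description of executions as cobordisms over a template, composed by gluing borders with equal labels, is due to Melliès and Stefanesco [9]. We use only its vocabulary, to present the elementary Lemma 2.1, and none of their results on double categories or separation logic.

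## 7 Conclusion

Global acceptance allows an asynchronous automaton to postpone decisions, but this does not make Zielonka's theorem polynomial. A specification of quadratic size can force $2^{\Omega(n/\log n)}$ local states, and the degree in the size of the specification must grow at least linearly with $n$.

Two quantitative gaps remain. The relay spends a fresh group of processes on each hidden bit, which costs the factor $\log n$. We have not proved a bound of $2^{\Omega(n)}$ for specifications of polynomial size, and such a bound would seem to require hiding several bits with the same processes. For a fixed number of processes, the optimal degree now lies between $\Omega(n)$ and $O(n^2)$.
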